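\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\IC{{\mathbb C}}
\def\IR{{\mathbb R}}
\def\cB{{\mathcal B}}
\def\Diag{{\rm diag}\,}
\def\tr{{\rm tr}\,}
\def\re{{\rm Re}\,}
\def\A{A_1\otimes\cdots\otimes A_m}

\begin{document}

\title{Linear preservers of Ky Fan norms and Schatten norms\\ of tensor products: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $M_n$ for the algebra of complex $n\times n$ matrices, and let $N=n_1\cdots n_m$.
Equip $M_N$ with a Ky Fan $k$-norm, $1\le k\le N$, or a Schatten $p$-norm, $1\le p\le\infty$, $p\ne2$.
Fo\v sner, Huang, Li and Sze proved that a linear map on $M_N$ preserves the norm of every tensor product
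$\A$ with $A_s\in M_{n_s}$ exactly when it transposes some of the factors and then multiplies on both sides
by unitary matrices. We give a short, self-contained proof that treats all $m$ at once.
The Schatten norms, including the spectral norm, are handled by one average over signs,
and the Ky Fan norms by one singular value decomposition at a generic tensor product.
\end{abstract}

\noindent{\bf AMS subject classifications.} 15A86, 15A60, 15A69.

\section{Introduction and preliminaries}

Write $M_n$ for the algebra of complex $n\times n$ matrices. Fix integers $m\ge1$ and $n_1,\dots,n_m\ge2$,
put $N=n_1\cdots n_m$, and identify $M_{n_1}\otimes\cdots\otimes M_{n_m}$ with $M_N$.
In quantum information science this algebra describes a system with $m$ parts, and tensor products of states
describe parts that are prepared independently. Tensor products span $M_N$, but for $m\ge2$ they form a thin
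subset of it. One would like to know how far a linear map is determined if it preserves some quantity on this
subset only. In \cite{FHLS1}, this question was answered for the spectrum and the spectral radius of Hermitian
tensor products.

Let $s_1(X)\ge\cdots\ge s_N(X)$ be the singular values of $X\in M_N$. The {\it Ky Fan $k$-norm} and the
{\it Schatten $p$-norm} are
$$\|X\|_{(k)}=\sum_{j=1}^k s_j(X)\qquad\hbox{and}\qquad \|X\|_p=\Big(\sum_{j=1}^N s_j(X)^p\Big)^{1/p},$$
and the {\it spectral norm} is $\|X\|_\infty=\|X\|_{(1)}$.
In \cite{FHLS2}, Fo\v sner, Huang, Li and Sze showed that, for each of these norms other than $\|\cdot\|_2$,
a linear map $\phi:M_N\to M_N$ preserves the norm of all tensor products if and only if
\begin{equation}\label{form}
\phi(\A)=U\big(\varphi_1(A_1)\otimes\cdots\otimes\varphi_m(A_m)\big)V
\quad\hbox{for all } A_s\in M_{n_s},
\end{equation}
where $U,V\in M_N$ are unitary and each $\varphi_s$ is either the identity or the transposition.
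We call such a map {\it standard}.

Their proof compares the images of tensor products two at a time, with separate arguments for the spectral norm,
the other Ky Fan norms and the Schatten norms. The Schatten case rests on the case of equality in McCarthy's
inequalities \cite{CM}. The Ky Fan case takes four lemmas, and for general $m$ an induction that changes
character after $\log_2k$ factors. The form (\ref{form}) is then reached through the known description of the
isometries of these norms on $M_n$ and an induction on $m$. In \cite{HSZ}, Huang, Sze and Zheng carried this
scheme over to the $(p,k)$-norms with $2<p<\infty$, by means of new eigenvalue inequalities.

Our aim is a simpler proof of the full result of \cite{FHLS2} (Theorems \ref{Sch} and \ref{KF} below).
We consider the images of a whole product basis together. In Section 2 we show that $\phi$ is standard as soon as
these images have rank one and norm one and their sum is unitary. In Section 3 we verify this condition.
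For Schatten norms it is the case of equality in a single comparison with $\|\cdot\|_2$.
For Ky Fan norms the point is that a nonzero multilinear form has no local minimum, so that one singular value
decomposition puts all the images in block diagonal form simultaneously. There is no induction on $m$, and all
$k\ge2$ are treated alike. Only textbook linear algebra is assumed. In particular, the classical descriptions of
the isometries of $M_n$ (see \cite{A,CLS,GM}) are not used, and they follow as the case $m=1$.

Several ingredients are not new. The plan of starting from rank one projections and the connectedness argument
in Section 2 come from \cite{FHLS1,FHLS2}. Lemma \ref{wigner} is the linear case of Wigner's theorem, proved
by the usual adjustment of phases (cf.\ \cite{B}). Lemma \ref{block} is a special case of
\cite[Theorem 3.1]{Li}, which is also used in \cite{FHLS2}. We prove both lemmas here.
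Rotating the spectrum of a product of two matrices by a unimodular scalar is an idea from the proof of
\cite[Lemma 2.4]{FHLS2}, which draws on \cite{LSS}. Averaging a Hilbert norm over signs is a common device in
Banach space theory.

We close this section with notation. The symbols $X^t$, $X^*$, $I_n$ and $E_{jl}$ stand for the transpose, the
adjoint, the identity matrix and the matrix units, and $i=\sqrt{-1}$. Projections are Hermitian. Recall that if
a sum of projections is a projection, then the summands have mutually orthogonal ranges.
A {\it pure state} is a projection of rank one, and a {\it pure product state} is a tensor product of pure
states. The pure product states span $M_N$.

Let $\Omega=\{1,\dots,n_1\}\times\cdots\times\{1,\dots,n_m\}$. If $P^{(s)}_1,\dots,P^{(s)}_{n_s}$ are pure
states with sum $I_{n_s}$ for each $s$, we call the family
$$P_\alpha=P^{(1)}_{\alpha_1}\otimes\cdots\otimes P^{(m)}_{\alpha_m},\qquad\alpha\in\Omega,$$
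a {\it product basis}. Its sum is $I_N$, and every pure product state belongs to some product basis.
A {\it product vector} is a vector $d=d^{(1)}\otimes\cdots\otimes d^{(m)}\in\IC^\Omega$ with
$d^{(s)}\in\IC^{n_s}$; its entries are $d_\alpha=d^{(1)}_{\alpha_1}\cdots d^{(m)}_{\alpha_m}$.

\section{Pure product states}

The results of this section serve for all the norms. We begin with a single factor.

\begin{lemma}\label{wigner}
Let $\psi:M_n\to M_N$ be a linear map that sends pure states to pure states, and suppose $\psi(I_n)$ is a
projection. Then $\psi$ has the form $A\mapsto WAW^*$ or $A\mapsto WA^tW^*$ for an $N\times n$ matrix $W$ with
$W^*W=I_n$.
\end{lemma}

\begin{proof}
Any $n$ pure states with sum $I_n$ are sent to mutually orthogonal pure states with sum $\psi(I_n)$.
Restricting to the range of $\psi(I_n)$ and choosing a basis there, we may assume that $N=n$ and
$\psi(E_{jj})=E_{jj}$ for all $j$. The spectral theorem gives $\tr(\psi(H)^2)=\tr(H^2)$ for Hermitian $H$.
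By polarization, $\tr(\psi(H)E_{jj})=\tr(HE_{jj})$. So for each $x\in\IC^n$ we have $\psi(xx^*)=yy^*$,
where $|y_j|=|x_j|$ for all $j$. After a diagonal unitary similarity, $\psi$ also fixes the all-ones matrix $J$.

Taking $x$ supported on two indices $j\ne l$, we obtain
$$\psi(zE_{jl}+\bar zE_{lj})=g_{jl}(z)E_{jl}+\overline{g_{jl}(z)}E_{lj},\qquad z\in\IC,$$
where $g_{jl}$ is a real linear isometry of $\IC$. Since $\psi(J)=J$, we have $g_{jl}(1)=1$. Hence $g_{jl}$ is
the identity or complex conjugation, and $g_{lj}=g_{jl}$. Now fix $j$, and let $x_j=i$ and $x_l=1$ for $l\ne j$.
Then $y_l\bar y_r=1$ for all $l,r\ne j$, so the entries $y_l$ with $l\ne j$ are equal. Thus
$g_{jl}(i)=y_j\bar y_l$ does not depend on $l$. As $g_{lj}=g_{jl}$, all the maps $g_{jl}$ coincide, and
$\psi$ is the identity or the transposition.
\end{proof}

After its first paragraph, the next proof is in effect a proof of the theorem on spectrum preservers in
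\cite{FHLS1}. Instead of removing one factor at a time, we show that the map is multiplicative.

\begin{proposition}\label{criterion}
Let $\phi:M_N\to M_N$ be a linear map such that $\phi(I_N)$ is unitary and every pure product state is sent to
a matrix $uv^*$ with $u,v$ unit vectors. Then $\phi$ is standard.
\end{proposition}

\begin{proof}
Multiplying by $\phi(I_N)^*$, we may assume that $\phi(I_N)=I_N$. For a product basis, write
$\phi(P_\alpha)=u_\alpha v_\alpha^*$ with unit vectors $u_\alpha,v_\alpha$. Then
$\sum_\alpha v_\alpha^*u_\alpha=\tr I_N=N$, which forces $u_\alpha=v_\alpha$. So the matrices $\phi(P_\alpha)$
are pure states, and they are mutually orthogonal because their sum is $I_N$.

Fix $s$. Let $Q$ be a tensor product of pure states in the factors other than the $s$th, and write
$A\otimes_sQ$ for the result of inserting $A\in M_{n_s}$ in position $s$. (If $m=1$, take $Q=1$.)
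Since $I_{n_s}\otimes_sQ$ is a sum of distinct members of a product basis, its image is a projection.
Thus Lemma \ref{wigner} applies to $\psi(A)=\phi(A\otimes_sQ)$. The number
$\tr\big(\psi(E_{11})\psi(E_{12})\psi(E_{21})\big)$ equals $1$ for the first form in that lemma and $0$ for the
second. It is continuous in $Q$, and $Q$ ranges over a connected set, so the form depends only on $s$.
Let $\varphi_s$ be the identity or the transposition accordingly. The involution
$\varphi_1\otimes\cdots\otimes\varphi_m$ fixes $I_N$ and permutes the pure product states.
Replacing $\phi$ by $\phi\circ(\varphi_1\otimes\cdots\otimes\varphi_m)$, we may assume that the first form
occurs for all $s$ and $Q$.

Extend $Q=Q_1$ to a product basis $Q_1,\dots,Q_r$ for the factors other than the $s$th, and write
$\phi(A\otimes_sQ_j)=W_jAW_j^*$ with $W_j^*W_j=I_{n_s}$. The projections $W_jW_j^*$ have sum $I_N$, so
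$W_j^*W_1=0$ for $j\ne1$. Hence, for $A,B\in M_{n_s}$,
$$\phi(A\otimes_sI)\,\phi(B\otimes_sQ)=\sum_{j=1}^rW_jAW_j^*W_1BW_1^*=\phi(AB\otimes_sQ).$$
The matrices $B\otimes_sQ$ span $M_N$. Therefore the subalgebra
$$\{C\in M_N:\phi(CX)=\phi(C)\phi(X)\hbox{ for all }X\in M_N\}$$
contains $A\otimes_sI$ for all $s$ and $A$, and so it equals $M_N$. Moreover, $\phi$ preserves adjoints,
because it sends a spanning set of Hermitian matrices to Hermitian matrices. Finally, write
$\phi(E_{11})=uu^*$. The vectors $u_j=\phi(E_{j1})u$, $1\le j\le N$, are orthonormal and satisfy
$u_ju_l^*=\phi(E_{jl})$. So $\phi(X)=UXU^*$ for the unitary matrix $U$ with these columns.
\end{proof}

\section{Multipartite systems}

Standard maps preserve the singular values of tensor products, so only the converse needs proof.
Let $\|\cdot\|$ be one of our norms, and let $\phi$ be a linear map preserving the norm of all tensor products.
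Given a product basis, put
$$X_\alpha=\phi(P_\alpha)\qquad\hbox{and}\qquad X(d)=\sum_{\alpha\in\Omega}d_\alpha X_\alpha
\quad\hbox{for } d\in\IC^\Omega.$$
If $d$ is a product vector, then $\sum_\alpha d_\alpha P_\alpha$ is a tensor product with singular values
$|d_\alpha|$. Hence
\begin{equation}\label{hyp}
\|X(d)\|=\|\Diag(d)\|\quad\hbox{for every product vector } d.
\end{equation}
In particular, $\|X_\alpha\|=1$. By Proposition \ref{criterion}, it is enough to deduce from (\ref{hyp}) that
each $X_\alpha$ has rank one and that $\sum_\alpha X_\alpha$ is unitary.

\subsection{Spectral norm and Schatten $p$-norms}

Let $X\in M_N$ and $2<p\le\infty$. Comparing the $\ell_p$ and $\ell_2$ norms of the vector of singular values
gives
\begin{equation}\label{holder}
\|X\|_p\le\|X\|_2\le N^{1/2-1/p}\|X\|_p,
\end{equation}
and both inequalities are reversed for $p<2$. In either case, equality on the left means that $X$ has rank at
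most one, and equality on the right means that all singular values of $X$ are equal.

\begin{theorem}\label{Sch}
Suppose $1\le p\le\infty$ and $p\ne2$. For a linear map $\phi:M_N\to M_N$, the two conditions below are
equivalent.
\begin{enumerate}
\item[\rm(a)] $\|\phi(\A)\|_p=\|\A\|_p$ whenever $A_s\in M_{n_s}$ for $1\le s\le m$.
\item[\rm(b)] $\phi$ has the standard form {\rm(\ref{form})}.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). Let $\mathbb E$ denote the average over
$\varepsilon=\varepsilon^{(1)}\otimes\cdots\otimes\varepsilon^{(m)}$ with
$\varepsilon^{(s)}\in\{1,-1\}^{n_s}$. If $\alpha_s\ne\beta_s$, then changing the sign of
$\varepsilon^{(s)}_{\alpha_s}$ changes the sign of $\varepsilon_\alpha\varepsilon_\beta$. So
$\mathbb E\,\varepsilon_\alpha\varepsilon_\beta=0$ for $\alpha\ne\beta$.
By (\ref{hyp}), $\|X_\alpha\|_p=1$ and $\|X(\varepsilon)\|_p=N^{1/p}$. For $p>2$, (\ref{holder}) now yields
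$$N\le\sum_{\alpha\in\Omega}\|X_\alpha\|_2^2=\mathbb E\,\|X(\varepsilon)\|_2^2\le N,$$
and for $p<2$ the same holds with both inequalities reversed. Thus equality holds in every term.
Each $X_\alpha$ therefore has rank one, and each $X(\varepsilon)$ is unitary.
In particular, $\sum_\alpha X_\alpha$ is unitary.
\end{proof}

\begin{remark}
This proof uses (a) only for pure product states and for tensor products of Hermitian unitary matrices.
It also works without change for the quasinorms $\|\cdot\|_p$ with $0<p<1$.
\end{remark}

\subsection{Ky Fan $k$-norms}

For $X=[x_{jl}]\in M_N$, put $\tau(X)=\re(x_{11}+\cdots+x_{kk})$. We need two elementary lemmas.
When $k=N$, the second summand in each direct sum below is absent.

\begin{lemma}\label{block}
Every $X\in M_N$ satisfies $\tau(X)\le\|X\|_{(k)}$. If equality holds, then $X=Y\oplus Z$ with $Y\in M_k$
positive semidefinite.
\end{lemma}

\begin{proof}
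Let $R=I_k\oplus0_{N-k}$, and take a singular value decomposition $XR=\sum_{j=1}^ks_j(XR)\,u_jv_j^*$. Then
$$\tau(X)=\re\tr(XR)=\sum_{j=1}^ks_j(XR)\,\re(v_j^*u_j)\le\sum_{j=1}^ks_j(XR)\le\|X\|_{(k)}.$$
Equality forces $u_j=v_j$ whenever $s_j(XR)>0$, so $XR$ is positive semidefinite. The same argument applies to
$RX$. Since $XR$ and $RX$ are Hermitian, both off-diagonal blocks of $X$ vanish.
\end{proof}

\begin{lemma}\label{minimum}
Let $B_s\subseteq\IR^{n_s}$ be nonempty open sets, and let
$\cB=\{d^{(1)}\otimes\cdots\otimes d^{(m)}:d^{(s)}\in B_s\}$. Then $\cB$ spans $\IR^\Omega$.
If a linear functional $f$ on $\IR^\Omega$ is nonnegative on $\cB$ and vanishes at some point of $\cB$,
then $f=0$.
\end{lemma}

\begin{proof}
The first assertion holds because each $B_s$ spans $\IR^{n_s}$. Suppose $f$ vanishes at
$d^{(1)}\otimes\cdots\otimes d^{(m)}$, where $d^{(s)}\in B_s$. As a function of the $s$th factor alone, $f$ is
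linear and has a local minimum at $d^{(s)}$, so it is identically zero. Changing the factors one at a time, we
find that $f$ vanishes on all of $\cB$.
\end{proof}

\begin{theorem}\label{KF}
Suppose $1\le k\le N$. For a linear map $\phi:M_N\to M_N$, the two conditions below are equivalent.
\begin{enumerate}
\item[\rm(a)] $\|\phi(\A)\|_{(k)}=\|\A\|_{(k)}$ whenever $A_s\in M_{n_s}$ for $1\le s\le m$.
\item[\rm(b)] $\phi$ has the standard form {\rm(\ref{form})}.
\end{enumerate}
\end{theorem}

\begin{proof}
The case $k=1$ is Theorem \ref{Sch} with $p=\infty$. So assume (a) with $k\ge2$. We deduce from (\ref{hyp})
that, for every $\gamma\in\Omega$,
\begin{equation}\label{goal}
X_\gamma\hbox{ has rank one,}\qquad\hbox{and}\qquad
X_\gamma^*X_\beta=X_\gamma X_\beta^*=0\quad\hbox{for all }\beta\ne\gamma.
\end{equation}
This is enough, for then $X_\alpha=u_\alpha v_\alpha^*$ with orthonormal bases $(u_\alpha)$ and $(v_\alpha)$ of
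$\IC^N$, and $\sum_\alpha X_\alpha$ is unitary.

\medskip\noindent
{\it Step 1. A generic point.}
Fix $\gamma$. Choose vectors $a^{(s)}\in\IR^{n_s}$ whose entries, taken together, are distinct primes, with the
largest entry of $a^{(s)}$ in position $\gamma_s$. The entries of $a=a^{(1)}\otimes\cdots\otimes a^{(m)}$ are
positive and distinct. Let $S\subseteq\Omega$ consist of the positions of the $k$ largest ones. Then
$\gamma\in S$.

For real $t$, the numbers $a_\alpha^{it}$ have modulus one and form a product vector. So neither (\ref{hyp})
nor (\ref{goal}) is affected if we replace every $X_\alpha$ by $a_\alpha^{it}\,UX_\alpha V$ with $U,V$ unitary.
This replacement multiplies the eigenvalues of $X_\alpha^*X_\beta$ by $(a_\beta/a_\alpha)^{it}$.
Choosing $t$ outside a countable set, we may assume that
\begin{equation}\label{generic}
X_\alpha^*X_\beta\hbox{ has no positive eigenvalue whenever }\alpha\ne\beta.
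\end{equation}
With $t$ fixed, we choose $U$ and $V$ from a singular value decomposition so that
$\tau(X(a))=\|X(a)\|_{(k)}$.

\medskip\noindent
{\it Step 2. A common block form.}
Take open balls $B_s\subseteq\IR^{n_s}$ about $a^{(s)}$, so small that every $d$ in the set $\cB$ of Lemma
\ref{minimum} is positive and has its $k$ largest entries in $S$. Define a linear functional on $\IR^\Omega$ by
$$f(d)=\sum_{\alpha\in S}d_\alpha-\tau(X(d)).$$
For $d\in\cB$, (\ref{hyp}) and Lemma \ref{block} give $f(d)=\|X(d)\|_{(k)}-\tau(X(d))\ge0$, with equality at
$d=a$. Hence $f=0$ by Lemma \ref{minimum}. By Lemma \ref{block}, every $X(d)$ with $d\in\cB$ is then block
diagonal with a Hermitian leading $k\times k$ block. Since $\cB$ spans $\IR^\Omega$ over $\IR$, it follows that
$$X_\alpha=Y_\alpha\oplus Z_\alpha\quad\hbox{with }Y_\alpha\in M_k\hbox{ Hermitian, for all }\alpha\in\Omega.$$
Moreover, $f=0$ says that $\tr Y_\alpha=1$ for $\alpha\in S$ and $\tr Y_\alpha=0$ for $\alpha\notin S$.
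For $\alpha\in S$ we thus have $\tau(X_\alpha)=1=\|X_\alpha\|_{(k)}$, so $Y_\alpha$ is positive semidefinite by
Lemma \ref{block}.

\medskip\noindent
{\it Step 3. Rank and orthogonality.}
Let $\alpha,\beta\in S$ be distinct. The matrix $Y_\alpha Y_\beta$ is a direct summand of $X_\alpha^*X_\beta$,
and it has the same eigenvalues as $C^*C$, where $C=Y_\beta^{1/2}Y_\alpha^{1/2}$. By (\ref{generic}), $C=0$, and
so $Y_\alpha Y_\beta=0$. Thus the $k$ matrices $Y_\alpha$, $\alpha\in S$, have trace one and mutually orthogonal
ranges in $\IC^k$. Each of them is therefore a pure state. In particular, $1$ is a singular value of
$X_\gamma$. Since $\|X_\gamma\|_{(k)}=1$ and $k\ge2$, the other singular values vanish. Hence $X_\gamma$ has
rank one and $Z_\gamma=0$.

The index $\gamma$ was arbitrary, and the replacement in Step 1 does not change ranks. So every $X_\beta$ has
rank one. Return to our fixed $\gamma$ and $S$. If $\beta\notin S$, then $Y_\beta$ is Hermitian, has rank at
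most one and has trace zero, so $Y_\beta=0$. Consequently $Y_\gamma Y_\beta=0$ for all $\beta\ne\gamma$.
Together with $Z_\gamma=0$, this proves (\ref{goal}).
\end{proof}

\begin{remark}
Theorems \ref{KF} and \ref{Sch} contain Theorems 3.1 and 3.2 of \cite{FHLS2}, respectively.
The case $m=2$ gives the bipartite results of that paper, namely Theorems 2.1, 2.6 and 2.9.
\end{remark}

\end{document}
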